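\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Construction of Spike-Vortex Solutions of Two-Component Nonlinear Schr\"odinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lin and Wei describes standing waves of a focusing-defocusing Schr\"odinger system on $\R^2$ with $k$ spikes in one component and a vortex of degree $d$ in the other. We give a short proof of it for $k\ge 2d$, which for $d=1$ means all $k\ge2$. The vortex is handled by the Lax-Milgram lemma, and the $k$ spikes by an equation for a single spike. The original statement also admits some pairs with $k<2d$. We show that it is false for each of them, so the proof covers every case in which the theorem is true.
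\end{abstract}

\section{Introduction}

A focusing nonlinear Schr\"odinger equation carries spikes, and a defocusing one carries vortices. In a mixture of two Bose-Einstein condensates whose self-interactions have opposite signs, both can be present at once. Lin and Wei~\cite{LW} studied such spike-vortex solutions and used them to produce half-skyrmions. Our purpose is to simplify their construction.

After normalization, a standing wave $(e^{it}u,e^{-it}v)$ of the mixture satisfies
\begin{equation}\label{sys}
\begin{cases}
\Delta u-u+u^3+\beta|v|^2u=0&\text{in }\R^2,\\
\Delta v+v-|v|^2v+\beta u^2v=0&\text{in }\R^2,
\end{cases}
\end{equation}
with $u$ real and $v$ complex. Points of $\R^2=\C$ are written $z=re^{i\theta}$.

For $\beta=0$ the equations decouple. The first has a positive radial solution $w$ with
\begin{equation}\label{w}
w(r)\sim -w'(r)\sim A_0r^{-1/2}e^{-r}\quad(r\to\infty),\qquad A_0>0,
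\end{equation}
and the kernel of $-\Delta+1-3w^2$ in $H^2(\R^2)$ is spanned by $\pp_1w,\pp_2w$ (cf.~\cite{K,NT}). For each integer $d\ge1$, the second has a real-analytic solution $v_d=S(r)e^{id\theta}$, where $S$ is increasing and
\begin{equation}\label{S}
S(r)\sim\kappa r^d\quad(r\to0),\quad\kappa>0,\qquad
S(r)=1-\frac{d^2}{2r^2}+O(r^{-4})\quad(r\to\infty)
\end{equation}
(cf.~\cite{CEQ,HH}). Theorems~\ref{T1} and~\ref{T2} use no other facts about $w$ and $v_d$.

For $k\ge2$ put $\zeta=e^{2\pi i/k}$, $\sigma=\sin\frac\pi k$ and
\[
u_l(z)=\sum_{j=0}^{k-1}w(z-l\zeta^j),
\]
and let $\hat l_\beta$ be the large root of
\begin{equation}\label{lhat}
\hat l_\beta^{\,5/2}e^{-2\sigma\hat l_\beta}=\beta .
\end{equation}

\begin{thm}\label{T1}
Let $d\ge1$ and $k\ge2d$. For all small $\beta>0$, the system \eqref{sys} has a smooth solution $(u_\beta,v_\beta)$ such that $u_\beta>0$, the only zero of $v_\beta$ is the origin, where it has degree $d$, and $u_\beta\to0$, $|v_\beta|\to1$ as $|z|\to\infty$. As $\beta\to0+$, uniformly in $z$,
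\begin{equation}\label{form}
u_\beta=u_{l_\beta}+O(\beta),\qquad v_\beta=S(r)e^{id\theta}e^{i\psi_\beta},\quad \psi_\beta=O(\beta)\in\C,
\end{equation}
where $l_\beta=\hat l_\beta+O(1)$.
\end{thm}

This is the full conclusion of Theorem~1.1 of~\cite{LW}. It is asserted there for $d=1$, $k\ge2$, and for $d\ge2$, $k\nmid2(d-1)$. That range consists of all pairs with $k\ge2d$ and some pairs with $k<2d$, the first being $(d,k)=(2,3)$. The latter pairs have to be removed.

\begin{thm}\label{T2}
Let $2\le k<2d$ and $K>0$. If $\beta>0$ is small and $|l-\hat l_\beta|\le K$, then \eqref{sys} has no solution such that $|u-u_l|+|v-v_d|\le K\beta$ on $\R^2$ and $v$ has an isolated zero of degree $d$ at the origin. Hence the conclusion of Theorem~\ref{T1} holds if and only if $k\ge2d$.
\end{thm}

No symmetry is assumed in Theorem~\ref{T2}. The reason for it is that the spikes excite the mode $r^{|d-k|}e^{i(d-k)\theta}$, which dominates $v_d$ near the origin when $k<2d$. This way of splitting a multiple vortex is familiar in physics (cf.~\cite{KO}). As for the argument of~\cite{LW}, it is set in the class $v(\zeta z)=\zeta v(z)$, which contains $v_d$ only if $k$ divides $d-1$. If the zero is allowed to split, our construction still applies.

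\begin{thm}\label{T3}
Let $k\ge2$, and suppose that every bounded solution of the Ginzburg-Landau equation linearized at $v_d$ is a real linear combination of $iv_d,\pp_1v_d,\pp_2v_d$. Then Theorem~\ref{T1} holds without the condition $k\ge2d$, provided the assertions on the zero of $v_\beta$ and on $\psi_\beta$ are replaced by $v_\beta=v_d+O(\beta)$.
\end{thm}

\noindent The hypothesis of Theorem~\ref{T3} holds for $d=2,3$ by \cite[Theorem~1.1]{DLMWY}.

\medskip
\noindent{\bf Remarks:}

\noindent 1. The polygonal configuration, the reduction to the one parameter $l$ and the balance \eqref{lhat} are due to~\cite{LW}, which is the only earlier proof we know. There the vortex operator is inverted using the classification of its bounded kernel (cf.~\cite{PR}), a closed range theorem in the spaces of Chae and Imanuvilov, logarithmic potentials and barriers. The $k$-spike operator is inverted by a compactness argument. Here the first group of tools is replaced by two inequalities on circles and the Lax-Milgram lemma, and the $k$-spike operator never appears. Both corrections are additive, so the nonlinear terms are polynomials without derivatives. Our norms also give the rate $O(\beta)$ in \eqref{form} directly, whereas Lemma~4.3 of~\cite{LW} gives $O(\beta l^{2+\alpha})$.

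\noindent 2. Several devices are borrowed. Dividing by a positive solution to show positivity of the vortex quadratic form, and solving in the associated Hilbert space, are known (cf.~\cite{M,DFK}). So is the positivity of the high Fourier modes (cf.~\cite{DLMWY}). A symmetry class in which $d$ is the admissible degree of least modulus is used in~\cite{KLS}. Conjugation by a weight is Agmon's method~\cite{A}. Trading one equation for pieces whose sum solves it is in the spirit of the gluing method (cf.~\cite{DKW}).

\medskip
Below, $C$ denotes positive constants independent of $\beta$ and $l$, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and $\ip fg=\operatorname{Re}(\bar fg)$. Section~2 contains the linear theory, Section~3 the ansatz and its error, and Section~4 the reduction. The proof of Theorem~\ref{T1} ends in Section~5. Sections~6 and~7, which are not needed for it, prove Theorems~\ref{T2} and~\ref{T3}.

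\section{Properties of the Spike and the Vortex}

The linearized operators are
\[
L_1\phi=-\Delta\phi+\phi-3w^2\phi,\qquad
L_2\eta=-\Delta\eta-(1-S^2)\eta+2\ip{v_d}{\eta}v_d .
\]
Let $Y$ be the space of real functions of $x\in\R^2$, even in $x_2$, with $\|f\|_Y=\|e^{|x|/2}f\|_2<\infty$.

\begin{lem}\label{L1}
For $f\in Y$ let $c=\int f\pp_1w\big/\int(\pp_1w)^2$. There is a linear map $T_1:f\mapsto\phi\in H^2\cap Y$ such that $L_1\phi=f-c\,\pp_1w$ and $\|\phi\|_Y+\|\phi\|_\infty\le C\|f\|_Y$.
\end{lem}

\begin{proof}
The right side is orthogonal to $\ker L_1$. By the Fredholm alternative there is a unique solution $\phi\in H^2$ orthogonal to $\ker L_1$. It is even in $x_2$, and $\|\phi\|_\infty\le C\|\phi\|_{H^2}\le C\|f\|_2$. Moreover $\phi=G*(f-c\,\pp_1w+3w^2\phi)$, where the kernel $G$ of $(1-\Delta)^{-1}$ satisfies $e^{|x|/2}G\in L^1$. Young's inequality gives the bound in $Y$.
\end{proof}

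Let $\Sigma$ be the class of complex functions with
\[
f(\zeta z)=\zeta^df(z),\qquad f(\bar z)=\overline{f(z)} .
\]
It contains $v_d$, and $L_2$ commutes with both symmetries. For any complex function we write
\[
f=e^{id\theta}(f_1+if_2),\qquad f_1,f_2\text{ real}.
\]
If $f\in\Sigma$, then $f_1$ is even and $f_2$ is odd in $\theta$, and both have period $2\pi/k$. In these components, $L_2\eta=h$ reads
\begin{equation}\label{comp}
\begin{aligned}
-\Delta\eta_1+(V+2S^2)\eta_1+2dr^{-2}\pp_\theta\eta_2&=h_1,\\
-\Delta\eta_2+V\eta_2-2dr^{-2}\pp_\theta\eta_1&=h_2,
\end{aligned}
\end{equation}
where $V=\Delta S/S=d^2r^{-2}-1+S^2$ is $O(r^{-4})$ at infinity. For $R\ge1$ set $\rho=\max(R,r)$ and
\[
\|\eta\|_*=\|\rho\eta\|_\infty+\|\rho\eta_1\|_2+\|\eta\|_2,\qquad
\|h\|_{**}=\|\rho h_1\|_2+\|\rho^2h_2\|_2 .
\]

\begin{lem}\label{L2}
Let $k\ge2d$. For all large $R$ there is a linear map $T_2:h\mapsto\eta\in\Sigma$, defined for $h\in\Sigma$ with $\|h\|_{**}<\infty$, such that $L_2\eta=h$ and $\|\eta\|_*\le C\|h\|_{**}$. The constant $C$ does not depend on $R$.
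\end{lem}

\begin{proof}
Let $H$ be the completion of $C_c^\infty(\R^2\setminus\{0\})\cap\Sigma$ in the norm
\[
\|f\|_H^2=\int|\nabla f|^2+f_1^2+\frac{|f|^2}{1+r^2}.
\]
Since a point has zero capacity, $H$ contains all compactly supported Lipschitz functions in $\Sigma$. The symmetric bilinear form $Q$ of $L_2$, given by
\[
Q(f,f)=\int|\nabla f|^2-(1-S^2)|f|^2+2S^2f_1^2,
\]
is bounded on $H$ by \eqref{S}.

{\it Step 1: $Q$ is coercive.} Let $f\in C_c^\infty(\R^2\setminus\{0\})\cap\Sigma$. On each circle consider
\[
A(r)=\int_0^{2\pi}\big(|\pp_\theta f|^2-d^2|f|^2\big)d\theta
=\int_0^{2\pi}\big((\pp_\theta f_1)^2+(\pp_\theta f_2)^2+4df_1\pp_\theta f_2\big)d\theta .
\]
The Fourier modes $e^{in\theta}$ of $f$ have $n\equiv d\pmod k$. As $k\ge2d$, they have $|n|\ge d$, and so $A\ge0$. Next, $4df_1\pp_\theta f_2\ge-\frac12(\pp_\theta f_2)^2-8d^2f_1^2$, and Wirtinger's inequality gives $\int(\pp_\theta f_2)^2\ge k^2\int f_2^2\ge4\int f_2^2$. Thus $A\ge\int(2f_2^2-8d^2f_1^2)\,d\theta$, and for a fixed large $R_0$,
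\begin{equation}\label{far}
\frac{A(r)}{r^2}+2S^2\int_0^{2\pi}f_1^2\,d\theta\ge\int_0^{2\pi}\Big(\frac{2|f|^2}{r^2}+f_1^2\Big)d\theta\qquad(r\ge R_0).
\end{equation}
Since $V=\Delta S/S$, integration by parts gives $\int|\pp_rf|^2+V|f|^2=\int S^2|\pp_r(f/S)|^2$. Using $A\ge0$ for $r<R_0$ and \eqref{far} for $r\ge R_0$, we obtain
\begin{equation}\label{coer}
Q(f,f)\ge\int S^2|\pp_r(f/S)|^2+\int_{r>R_0}\Big(\frac{2|f|^2}{r^2}+f_1^2\Big).
\end{equation}
As $S$ is increasing, for $r<R_0<t<2R_0$ we have
\[
|f(re^{i\theta})|\le|f(te^{i\theta})|+\Big(\log\frac{2R_0}r\Big)^{1/2}\Big(\int_0^\infty S^2|\pp_s(f/S)|^2\,s\,ds\Big)^{1/2}.
\]
Squaring, averaging in $t$ and integrating gives $\int_{r<R_0}|f|^2\le CQ(f,f)$. Finally $\int|\nabla f|^2\le Q(f,f)+\int(1-S^2)|f|^2$. Hence $\|f\|_H^2\le CQ(f,f)$.

{\it Step 2: the weight.} Let $R\ge R_0$. We look for $\eta=f/\rho$ with $f\in H$. For compactly supported $g$, the quantity $Q(f/\rho,\rho g)$ equals
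\[
B_R(f,g):=Q(f,g)+\int_{r>R}\Big(\frac{\ip{\pp_rf}g-\ip f{\pp_rg}}r-\frac{\ip fg}{r^2}\Big).
\]
This form is bounded on $H$ uniformly in $R$, and $B_R(f,f)\ge\frac12Q(f,f)$ by \eqref{coer}. Also $|\int\ip h{\rho g}|\le C\|h\|_{**}\|g\|_H$. The Lax-Milgram lemma gives a unique $f\in H$ with $B_R(f,g)=\int\ip h{\rho g}$ for all $g\in H$, and $\|f\|_H\le C\|h\|_{**}$. Then $L_2\eta=h$ holds against test functions in $\Sigma$, and hence, by averaging over the symmetries, against all test functions. Moreover
\begin{equation}\label{en}
\|\rho\nabla\eta\|_2+\|\rho\eta_1\|_2+\Big\|\frac{\rho\eta}{1+r}\Big\|_2\le C\|h\|_{**}.
\end{equation}
Since $1+r\le2\rho$, this bounds $\|\eta\|_2$ too.

{\it Step 3: the supremum.} On a disc $D$ with center $z_0$ and radius $t$, the interior $H^2$ estimate gives
\[
|g(z_0)|\le C\big(t^{-1}\|g\|_{L^2(D)}+t\|\Delta g\|_{L^2(D)}\big).
\]
For $|z_0|\le2$ apply this to $\eta$ with $t=1$, using $|\Delta\eta|\le|h|+3|\eta|$. For $|z_0|>2$ apply it to $\eta_1$ with $t=1$ and to $\eta_2$ with $t=|z_0|/2$, using that by \eqref{comp}
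\[
|\Delta\eta_1|+r|\Delta\eta_2|\le|h_1|+r|h_2|+C\big(|\nabla\eta|+|\eta_1|+|\eta|/r\big)\qquad(r\ge1).
\]
On each of these discs $\rho$ varies by a factor of at most $3$. So \eqref{en} yields $\rho|\eta|\le C\|h\|_{**}$.
\end{proof}

The next lemma passes from the additive form of $v$ to the multiplicative one.

\begin{lem}\label{L3}
Let $(u,v)$ solve \eqref{sys} with $0<\beta<1$, and put $\eta=v-v_d$. Suppose that $|u|\le K$ and $|\eta|\le K\beta$ on $\R^2$, and that $v=O(r^d)$ at the origin. Then, with $C=C(K,d)$,
\[
|\eta|\le C\beta S,\qquad|\nabla\eta|\le C\beta\min(1,r)^{d-1}.
\]
\end{lem}

\begin{proof}
Interior estimates bound each derivative of $u$, $v$ and $v_d$ uniformly on $\R^2$. Applied to the linear system
\[
-\Delta\eta=(1-|v|^2)\eta-\ip{v+v_d}\eta v_d+\beta u^2v,
\]
they then give $\|\eta\|_{C^d(\R^2)}\le C\beta$. The derivatives of $\eta$ of order less than $d$ vanish at $0$, so Taylor's formula and \eqref{S} finish the proof.
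\end{proof}

\section{The Ansatz and Error Estimates}

In Sections 3--5 we take
\[
R=\hat l_\beta,\qquad|l-R|\le\gamma,
\]
where $\gamma=\gamma(d,k)$ is chosen in Section~5. By \eqref{lhat}, $R=O(\log\frac1\beta)$ and $e^{-2\sigma l}\le\beta$ for small $\beta$. We look for a solution
\begin{equation}\label{ans}
u(z)=\sum_{j=0}^{k-1}(w+\phi)(\zeta^{-j}z-l),\qquad v=v_d+\eta,
\end{equation}
with $\phi\in Y$ and $\eta\in\Sigma$ in the closed ball
\[
\mathcal B=\big\{\|(\phi,\eta)\|:=\|\phi\|_Y+\|\phi\|_\infty+R^{-1}\|\eta\|_*\le M\beta\big\}.
\]
Then $|\eta|\le M\beta R/\rho\le M\beta$, and $u$ and $|v|$ are invariant under $z\mapsto\zeta z$ and $z\mapsto\bar z$.

Write $z=l+x$, and let $\chi$ be the indicator function of the sector $|\arg z|<\pi/k$. We regard $w,\phi$ as functions of $x$, and $u,v,S,\chi$ as evaluated at $z=l+x$. The $k$ rotations of $\chi$ add up to $1$ almost everywhere. Summing over them, we see that the first equation of \eqref{sys} follows from
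\[
(1-\Delta)(w+\phi)=\chi\,(u^3+\beta|v|^2u).
\]
It therefore suffices to solve
\begin{align}
L_1\phi&=F:=\chi\,(u^3+\beta|v|^2u)-w^3-3w^2\phi,\label{e1}\\
L_2\eta&=h:=gv_d+(g-2S\eta_1)\eta,\qquad g:=\beta u^2-|\eta|^2,\label{e2}
\end{align}
where \eqref{e2} is the second equation of \eqref{sys} expanded. Note that $F$ is even in $x_2$ and $h\in\Sigma$.

The other spikes are centered at $x=y_j:=l(\zeta^j-1)$, $1\le j<k$. We write
\[
u=w+P,\quad P=\phi+W+\Phi,\quad W=\sum_{j=1}^{k-1}w(x-y_j),\quad\Phi=\sum_{j=1}^{k-1}\phi\big(\zeta^{-j}(x-y_j)\big).
\]

\begin{lem}\label{L4}
Fix $M$, and measure $(F,h)$ by $\|F\|_Y+R^{-1}\|h\|_{**}$. For small $\beta$ the following hold, with $C_M$ depending on $M$ and $C$ independent of $M$.
\begin{itemize}
\item[(1)] On $\mathcal B$ we have $F=3w^2W+\beta S^2w+E$, with $\|E\|_Y\le C_M\beta^{5/4}$.
\item[(2)] At $(\phi,\eta)=0$, the norm of $(F,h)$ is at most $C\beta$.
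\item[(3)] The map $(\phi,\eta)\mapsto(F,h)$ is Lipschitz on $\mathcal B$ with constant $C_M\beta^{1/4}$.
\end{itemize}
\end{lem}

\begin{proof}
We always have $|x|+|x-y_j|\ge|y_j|\ge2\sigma l$, and the sector is the set where $|x|<|x-y_j|$ for all $j$. So $|x-y_j|\ge\max(|x|,\sigma l)$ where $\chi=1$, and $|x|\ge\sigma l$ where $\chi=0$. With \eqref{w} and $e^{-2\sigma l}\le\beta$, this gives
\begin{equation}\label{tails}
\begin{gathered}
wW+\chi W^2+(1-\chi)w^2\le C\beta,\qquad\|\chi W\|_Y+\|(1-\chi)w\|_Y\le C\beta^{1/4},\\
\|\chi\Phi\|_Y\le C\|\phi\|_Y,\qquad\|\chi w^2\Phi\|_Y\le C\beta^{1/4}\|\phi\|_Y .
\end{gathered}
\end{equation}
Hence on $\mathcal B$,
\begin{equation}\label{P}
w|P|+\chi P^2+\big||v|^2-S^2\big|\le C_M\beta,\qquad\|\chi P\|_Y\le C_M\beta^{1/4}.
\end{equation}
Expanding the cube, we find
\begin{align*}
E={}&\chi\big[3w^2\Phi+(3wP+P^2+\beta S^2)P+\beta(|v|^2-S^2)(w+P)\big]\\
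&-(1-\chi)w\,\big[w^2+3w\phi+3wW+\beta S^2\big],
\end{align*}
and (1) follows term by term. The derivative of $F$ in a direction $(\dot\phi,\dot\eta)$ is
\[
\dot F=\chi\big[3w^2\dot\Phi+(6wP+3P^2+\beta|v|^2)(\dot\phi+\dot\Phi)+2\beta\ip v{\dot\eta}u\big]-3(1-\chi)w^2\dot\phi .
\]
By \eqref{tails} and \eqref{P}, $\|\dot F\|_Y\le C_M\beta^{1/4}\|(\dot\phi,\dot\eta)\|$.

We turn to $h$. For real $p$ and complex $\eta,\tilde\eta$, the definitions of the norms give
\[
\|pv_d\|_{**}\le\|\rho p\|_2,\qquad\|p\eta\|_{**}\le2\|\rho p\|_2\|\eta\|_*,\qquad\|\rho\eta\tilde\eta\|_2\le\|\eta\|_*\|\tilde\eta\|_* .
\]
Since $\rho(l+x)\le CRe^{|x|/2}$, we also have $\|\rho u\|_2\le CR\|w+\phi\|_Y$ and $\|\rho\dot u\|_2\le CR\|\dot\phi\|_Y$. At $(\phi,\eta)=0$ this gives $\|h\|_{**}\le C\beta R$. Together with (1) for $M=0$ and $wW\le C\beta$, this proves (2). On $\mathcal B$ we get
\[
\|\rho g\|_2+\|\eta\|_*\le C_M\beta R,\qquad\|\rho\dot g\|_2\le C_M\beta R\,(\|\dot\phi\|_Y+\|\dot\eta\|_*).
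\]
Thus $\dot h=\dot gv_d+(\dot g-2S\dot\eta_1)\eta+(g-2S\eta_1)\dot\eta$ satisfies $R^{-1}\|\dot h\|_{**}\le C_M\beta R\,\|(\dot\phi,\dot\eta)\|$. As $\beta R\le\beta^{1/4}$ and $\mathcal B$ is convex, (3) follows.
\end{proof}

\section{Liapunov-Schmidt reduction}

\begin{lem}\label{L5}
There is $M$ such that, for small $\beta$ and $|l-R|\le\gamma$, some $(\phi,\eta)\in\mathcal B$ with $\phi\in H^2$ satisfies
\[
L_1\phi=F-c(l)\,\pp_1w,\qquad L_2\eta=h,\qquad c(l)=\frac{\int F\pp_1w}{\int(\pp_1w)^2},
\]
and $c(l)$ is continuous in $l$.
\end{lem}

\begin{proof}
Consider the map $(\phi,\eta)\mapsto(T_1F,T_2h)$. By Lemmas~\ref{L1}, \ref{L2} and~\ref{L4}(2), the image of $0$ has norm at most $C_0\beta$, with $C_0$ independent of $M$. Take $M=2C_0$. By Lemma~\ref{L4}(3), for small $\beta$ the map has Lipschitz constant at most $\frac12$ on $\mathcal B$. So it sends $\mathcal B$ into itself and has a unique fixed point there.

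Neither $\mathcal B$ nor $T_1,T_2$ depends on $l$. For fixed $(\phi,\eta)$, the pair $(F,h)$ is continuous in $l$, because $u,v$ are uniformly bounded and translations are strongly continuous in $L^2(e^{|x|}dx)$. As the contraction is uniform, the fixed point and $c(l)$ are continuous in $l$.
\end{proof}

\section{Solving $c(l)=0$}

By Lemma~\ref{L4}(1),
\begin{equation}\label{c}
c(l)\int(\pp_1w)^2=\int W\,\pp_1(w^3)+\beta\int S^2w\,\pp_1w+O(\beta^{5/4})=:I_1+\beta I_2+O(\beta^{5/4}).
\end{equation}

The term $I_1$ is the usual interaction of spikes. Let $y\to\infty$ with $e=y/|y|$ fixed. By \eqref{w}, the ratio $\pp_1w(x-y)/w(y)$ tends to $e_1e^{x\cdot e}$ and is bounded by $C(1+|x|)^{1/2}e^{|x|}$. Integration by parts and dominated convergence give
\[
\int w(x-y)\,\pp_1(w^3)\,dx=-w(y)\Big(e_1\int w^3e^{x_1}dx+o(1)\Big).
\]
For $y=y_j$ we have $e_1=-\sin\frac{\pi j}k$ and $|y_j|=2l\sin\frac{\pi j}k$, so the nearest spikes dominate. Thus, for a constant $c_1>0$ depending only on $k$,
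\[
I_1=(c_1+o(1))\,l^{-1/2}e^{-2\sigma l}.
\]

For $I_2$ we use
\[
S^2(|l+x|)=1-\frac{d^2}{l^2}+\frac{2d^2x_1}{l^3}+O\Big(\frac{(1+|x|)^4}{l^4}\Big),
\]
which follows from \eqref{S} for $|x|\le l/2$ and is trivial otherwise. Since $\int w\,\pp_1w=0$ and $\int x_1w\,\pp_1w=-\frac12\int w^2$,
\[
I_2=-c_2l^{-3}+O(l^{-4}),\qquad c_2=d^2\int w^2.
\]

Put $l=R+t$. By \eqref{lhat} and \eqref{c}, uniformly for $|t|\le\gamma$,
\[
\frac{R^3}\beta\,c(l)\int(\pp_1w)^2=c_1e^{-2\sigma t}-c_2+o(1)\qquad(\beta\to0+).
\]
Choose $\gamma$ with $c_1e^{-2\sigma\gamma}<c_2<c_1e^{2\sigma\gamma}$. Then $c(l_\beta)=0$ for some $l_\beta\in(R-\gamma,R+\gamma)$. For this value, \eqref{ans} is a bounded, hence smooth, solution of \eqref{sys} with $u=u_{l_\beta}+O(\beta)$ and $v=v_d+O(\beta)$. At infinity, $u\to0$ because $u\in H^2$, and $|v|\to1$ because $|\eta|\le M\beta R/\rho$.

We have $u\ge-C\beta$. At a negative minimum of $u$ we would thus have $\Delta u=(1-u^2-\beta|v|^2)u<0$, which is impossible. So $u\ge0$, and $u>0$ by the strong maximum principle.

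Finally, since $v\in\Sigma$, each monomial $z^m\bar z^n$ in its Taylor series at $0$ has $m-n\equiv d\pmod k$. As $k\ge2d$, this forces $m+n\ge|m-n|\ge d$. By Lemma~\ref{L3}, $|\eta/v_d|\le C\beta$. Hence $v=v_de^{i\psi_\beta}$ with $\psi_\beta=-i\log(1+\eta/v_d)=O(\beta)$ for $z\neq0$ and, say, $\psi_\beta(0)=0$. In particular $v$ vanishes only at the origin, with degree $d$. Theorem~\ref{T1} is proved.\qed

\medskip
\noindent{\bf Remark:} As in~\cite{LW}, the map $\vec n=(\operatorname{Re}v,\operatorname{Im}v,u)/\sqrt{u^2+|v|^2}$ has topological charge $d/2$. Indeed, on the upper hemisphere the area form has the primitive $(n_1\,dn_2-n_2\,dn_1)/(1+n_3)$. So the integral of its pull-back over a large disc is $\oint(1-n_3)\,\mathrm d\arg v$. This tends to $2\pi d$, because $\nabla v$ is bounded and $u$ decays exponentially ($\Delta u\ge u/2$ near infinity).

\section{Proof of Theorem \ref{T2}}

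When $k<2d$, a zero of order $d$ imposes an extra solvability condition on \eqref{e2}. It comes from the following singular solution of the linearized equation.

\begin{lem}\label{L6}
Let $2\le k<2d$. There is a solution $Z=e^{id\theta}\big(a(r)\cos k\theta+ib(r)\sin k\theta\big)$ of $L_2Z=0$ in $\R^2\setminus\{0\}$, with $a,b$ real, such that $Z=O(r^{1/2-d})$ as $r\to0$ and
\begin{equation}\label{Z}
C^{-1}r^{-k-2}\le-a\le Cr^{-k-2},\qquad|b|\le Cr^{-k}\qquad\text{for large }r.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D=-\pp_r^2-r^{-1}\pp_r+k^2r^{-2}+V$. By \eqref{comp}, the equation is
\begin{equation}\label{ode}
(\mathcal D+2S^2)a+2dk\,r^{-2}b=0,\qquad\mathcal Db+2dk\,r^{-2}a=0 .
\end{equation}
We construct two decaying solutions and combine them.

The system for $(-a,b)$ is cooperative. Up to errors $O(r^{-k-4})$, we have $\mathcal Dr^{-k}=0$, $\mathcal Dr^{-k-1}=-(2k+1)r^{-k-3}$ and $(\mathcal D+2S^2)r^{-k-2}=2r^{-k-2}$. Hence, for $r_0$ large,
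\[
\big(\tfrac12dk\,r^{-k-2},\ r^{-k}+r^{-k-1}\big)\quad\text{and}\quad\big(3dk\,r^{-k-2},\ 2r^{-k}-2r^{-k-1}\big)
\]
are an ordered subsolution and supersolution on $[r_0,\infty)$. Monotone iteration on $[r_0,n]$, followed by $n\to\infty$, gives a solution between them. This first solution satisfies \eqref{Z}, and it extends to $(0,\infty)$ because \eqref{ode} is linear.

For the second, put $(a,b)=(Sp,Sq)$. Then \eqref{ode} becomes
\[
\frac{(rS^2p')'}{rS^2}=\Big(\frac{k^2}{r^2}+2S^2\Big)p+\frac{2dk}{r^2}q,\qquad
\frac{(rS^2q')'}{rS^2}=\frac{k^2}{r^2}q+\frac{2dk}{r^2}p .
\]
All coefficients are positive. So the solution with $p=q=1$, $p'=q'=0$ at $r=n$ is positive and nonincreasing on $(0,n]$. Normalize its Cauchy data at $r=1$ to have length one, and let $n\to\infty$ along a subsequence. We obtain a nonzero solution with $p,q\ge0$ and $p',q'\le0$ on $(0,\infty)$. For large $r$ it is bounded and satisfies $p''\ge p$ and $q''+q'/r\ge k^2q/r^2$. By comparison, $p=O(e^{-r})$ and $q=O(r^{-k})$. Thus adding a multiple of it to the first solution preserves \eqref{Z}. The function $rS^2(p+q)'$ is nonpositive, nondecreasing and not identically zero, so it stays below a negative constant near $0$. By \eqref{S}, the second solution therefore has $a+b\ge C^{-1}r^{-d}$ near $0$.

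In the unknowns $a\pm b$, the system \eqref{ode} reads
\[
\Big(\pp_r^2+\frac1r\pp_r-\frac{(d\pm k)^2}{r^2}\Big)(a\pm b)=(S^2-1)(a\pm b)+2S^2a .
\]
So $r=0$ is a regular singular point, with exponents $\pm(d+k)$ and $\pm(d-k)$. By Frobenius theory (cf.~\cite[Chapter~4]{CL}), there is a basis of solutions, one for each exponent $\lambda$ counted with multiplicity, which are $O(r^\lambda)$ up to powers of $\log r$. Since $|d-k|\le d-1$, three of them are $O(r^{1/2-d})$. The second solution is not, so together with these three it spans all solutions. Hence the first solution plus a suitable multiple of the second is $O(r^{1/2-d})$.
\end{proof}

Suppose now that solutions as in Theorem~\ref{T2} exist for arbitrarily small $\beta$, and put $\eta=v-v_d$. We first check that $v=O(r^d)$. Otherwise its leading Taylor polynomial at $0$ has degree $n$ with $1\le n<d$. This polynomial is harmonic, since $|\Delta v|\le C|v|$. So $\operatorname{Re}v$ or $\operatorname{Im}v$ has exactly $2n$ zeros on each small circle. This is impossible, because a loop of winding number $d$ meets each axis at least $2d$ times.

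Lemma~\ref{L3} therefore applies, and \eqref{e2} gives
\begin{equation}\label{src}
L_2\eta=\beta u_l^2v_d+O(\beta^2S).
\end{equation}
Let $0\le\vartheta\le1$ be a smooth cutoff, equal to $1$ for $2\beta^2\le r\le1/\beta$ and supported in $\beta^2\le r\le2/\beta$, with $r|\nabla\vartheta|+r^2|\Delta\vartheta|\le C$. From $\int\ip Z{L_2(\vartheta\eta)}=0$ we get
\[
\int\vartheta\ip Z{L_2\eta}=\int\ip Z{2\nabla\vartheta\cdot\nabla\eta+\eta\Delta\vartheta}=O(\beta^2).
\]
Indeed, by Lemmas~\ref{L3} and~\ref{L6}, the last integrand is $O(\beta r^{-3/2})$ on the inner annulus and $O(\beta^4)$ on the outer one. Also $\int\vartheta S|Z|\le C\log\frac1\beta$. So \eqref{src} yields
\begin{equation}\label{obs}
\int\vartheta\,u_l^2\,S\,(-a)\cos k\theta=O\Big(\beta\log\frac1\beta\Big).
\end{equation}
On the discs $|z-l\zeta^j|<\sqrt l$ we have $\vartheta=1$ and $\cos k\theta\ge\frac12$. By \eqref{Z}, they contribute at least $C^{-1}l^{-k-2}$ to the left side. The rest of the plane contributes $O(e^{-2\sqrt l})$, since $Sa\in L^1(\R^2)$. As $l\to\infty$ and $l=O(\log\frac1\beta)$, this contradicts \eqref{obs}.\qed

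\section{Proof of Theorem \ref{T3}}

Apart from the last paragraph of the proof of Theorem~\ref{T1}, the condition $k\ge2d$ was used only to invert $B_R$ in Lemma~\ref{L2}. So it suffices to show that $B_R:H\to H^*$ has a uniformly bounded inverse for large $R$.

Inequality \eqref{far} holds for every $k\ge2$. Enlarge $R_0$ so that $V\ge-\frac12r^{-2}$ for $r\ge R_0$. Then for $R\ge R_0$,
\[
B_R(f,f)\ge\int_{r>R_0}\Big(\frac{|f|^2}{2r^2}+f_1^2\Big)-\int_{r<R_0}|f|^2 .
\]
Since also $\int|\nabla f|^2\le B_R(f,f)+C\int|f|^2/(1+r^2)$, we obtain
\begin{equation}\label{gar}
\|f\|_H^2\le C\Big(B_R(f,f)+2\int_{r<R_0}|f|^2\Big).
\end{equation}
Thus $B_R$ is Fredholm of index zero. If the claim failed, there would be $R_n\to\infty$ and $\|f_n\|_H=1$ with $B_{R_n}(f_n,\cdot)\to0$ in $H^*$. By \eqref{gar} and Rellich's theorem, a subsequence converges weakly to some $f\ne0$ in $H$. For compactly supported $g$ and large $n$ we have $B_{R_n}(f_n,g)=Q(f_n,g)$, so $L_2f=0$. Step~3 of Lemma~\ref{L2}, with $h=0$ and $\rho$ replaced by $1$, shows that $f$ is bounded. By hypothesis it is a real combination of $iv_d,\pp_1v_d,\pp_2v_d$. But $\pp_1v_d$ and $\pp_2v_d$ have only the modes $d\pm1\not\equiv d\pmod k$, and $iv_d$ violates the reflection symmetry. Since $f\in\Sigma$, we get $f=0$, a contradiction.\qed

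\end{document}
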